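# On the Capacity of Bandlimited Channels with Sampling Jitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real bandlimited Gaussian channel is sampled at random instants that neither terminal knows. The timing error is a Gaussian autoregressive process, which covers white aperture jitter, locked clocks, and free-running clocks. Jitter is commonly taken to impose a ceiling on the rate. We show that capacity has no such ceiling. For every jitter level and sampling rate, the capacity per Nyquist interval at signal-to-noise ratio (SNR) $\rho$ is $\log\log\rho-\log\log\log\rho-\log 2\pi+\kappa+o(1)$, where $\kappa$ is a mean logarithmic distance to the nearest sampling instant. For Nyquist sampling, we also determine the capacity up to a vanishing term when the jitter is small but dominates the additive noise. For a free-running clock with timing increments of standard deviation $\sigma$, it is $\log(e^2/(\pi\sigma))$.

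## I. Introduction

Shannon's formula for the bandlimited channel [1] assumes that the receiver knows when its samples were taken. A physical clock makes a random timing error at each sample. The effect of this jitter has been studied since Balakrishnan [2], and it is a principal limitation of fast analog-to-digital converters [3], [4].

The customary analysis treats the error as additive noise. A timing error $\tau$ changes the sample $x(t)$ by about $\tau x'(t)$, so the error power grows with the signal power. Consider a flat spectrum and white jitter whose standard deviation is $\sigma$ Nyquist intervals. The signal-to-error ratio then saturates at $3/(\pi\sigma)^2$, which suggests the rate ceiling
$$R_{\rm cl}=\log\frac{\sqrt3}{\pi\sigma}.\tag{1}$$
This is not a capacity bound, because the transmitter controls $x'$ and hence the noise.

The capacity of sampled channels is well understood when the sampling instants are known [6]. For unknown timing, bounds and numerical rates are available for bit-shift channels [7], channels with discretized timing errors [8], [9], and probe storage channels [10]. Khanna and Sudan [11] asked whether timing uncertainty keeps capacity finite and studied the question in a discrete delay model. These works do not cover arbitrary power-limited bandlimited waveforms. For such inputs we know of no converse that accounts for jitter, and of no result deciding whether capacity is bounded in the SNR.

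The analogous questions have been answered for other impairments that scale with the signal. Lapidoth and Moser [12] proved that capacity under regular noncoherent fading grows as $\log\log\rho$, and Lapidoth [13] found the high-SNR capacity under phase noise. We bound output entropies by the duality method of [12]. We bound conditional entropies by revealing the previous state of the clock, as is done for oscillator phase in [13], [14]. The added difficulty with jitter is that the noise level is the derivative of an entire function, so it cannot be chosen sample by sample.

### A. Contributions

- We determine the high-SNR capacity up to a vanishing term, for every jitter variance, jitter correlation, and sampling rate. The capacity is unbounded.
- We determine the small-jitter capacity at the Nyquist rate up to a vanishing term. Locked and free-running clocks obey different closed-form laws.
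- For the first result, we prove a sharp bound on the oscillation of the logarithm of a bandlimited function with a given dynamic range. The proof uses a harmonic majorant, in the manner of Pichorides' conjugate-function inequalities [15].
- For the second result, we compute the volume of the real trigonometric polynomials of Mahler measure at most one. Volumes of this kind were introduced by Chern and Vaaler [16], and we use the Pfaffian formula of Sinclair [17], [18].

Section II gives the model, and Section III states the results. Section IV evaluates them, and Section V concludes. The proofs are in Appendices A–D.

## II. System Model

### A. Notation

Logarithms are natural, and $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$. Differential and discrete entropy are denoted by $h$ and $H$. The letter $K$ stands for a constant that may change from line to line. We write $a\lesssim b$ for $a\le Kb$, and $a\asymp b$ when also $b\lesssim a$. Constants may depend on the clock parameters unless stated otherwise. They never depend on the SNR, the block length, or the input.

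The set $\mathcal B$ consists of the real functions in $L^2(\mathbb R)$ whose spectrum lies in $[-\pi,\pi]$. Time is thus measured in Nyquist intervals. Each $x\in\mathcal B$ extends to an entire function. We write $u=x'$ and denote the $L^2$ norm by $\|x\|$.

### B. Sampling-Jitter Channel

Fix a sampling period $\Delta>0$, a jitter level $\sigma>0$, and $r\in[0,1]$. On input $x\in\mathcal B$, the receiver observes
$$y_k=x(t_k)+z_k,\qquad t_k=k\Delta+\tau_k,\qquad \tau_k=r\tau_{k-1}+\sigma w_k\tag{2}$$
for $k\ge1$, with $t_0=\tau_0=0$. The variables $w_k$ and $z_k$ are standard Gaussian, independent of each other and of $x$.

The case $r=0$ is white aperture jitter, and $r=1$ is the accumulating jitter of a free-running clock [4]. Intermediate values give the autoregressive model considered in [5]. We call the clock *locked* if $r<1$. Put
$$h_\sigma=\tfrac12\log(2\pi e\sigma^2),\qquad d(s)=\inf_{k\ge1}|t_k-s|,\qquad \kappa=\limsup_{s\to\infty}\mathbb E[-\log d(s)].\tag{3}$$

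The constant $\kappa$ is finite by Lemma 1. For $r=1$, the upper limit is a limit. For $r<1$, it is a supremum over the position of $s$ relative to the stationary clock. For example, when $r=0$,
$$\kappa=\sup_s\int_0^\infty\Big(1_{\{a<1\}}-\prod_{k\in\mathbb Z}\Pr\{|k\Delta+\sigma w_1-s|>a\}\Big)\frac{da}{a}.$$

### C. Channel Capacity

Let $y=(y_1,\dots,y_n)$ and $T=n\Delta$. The capacity in nats per Nyquist interval is
$$C(\rho)=\limsup_{n\to\infty}\frac1T\sup I(x;y),\tag{4}$$
where the supremum is over random $x\in\mathcal B$ with $\mathbb E\|x\|^2\le\rho T$. Our lower bounds also hold with the lower limit in (4).

## III. Main Results

### A. High-SNR Capacity Bounds

In this subsection $\Delta$, $\sigma$, and $r$ are arbitrary and fixed. Define
$$C_{\rm hs}(\rho)=\log\log\rho-\log\log\log\rho-\log2\pi+\kappa .\tag{5}$$
The next two theorems are proved in Appendix B.

**Theorem 1.** *As $\rho\to\infty$, the capacity of the channel (2) satisfies $C(\rho)\le C_{\rm hs}(\rho)+o(1)$.*

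**Theorem 2.** *As $\rho\to\infty$, the capacity of the channel (2) satisfies $C(\rho)\ge C_{\rm hs}(\rho)-o(1)$. This remains true under the additional peak constraint $\sup_t|x(t)|^2\le\rho$.*

Thus $C(\rho)=C_{\rm hs}(\rho)+o(1)$. The clock, including its sampling rate, affects only the constant term.

The input in Theorem 2 is a smooth staircase. The derivative of a bandlimited signal has about one zero per unit time. The transmitter gathers $N$ of these zeros at one point in each interval of length $N$. A sample at distance $d$ from that point gives the height of the step with relative error about $(\pi d/N)^N$. This yields $\log(N/(\pi d))$ nats per unit time. The additive noise limits $N$ to about $\log\rho/(2\log\log\rho)$.

### B. Small-Jitter Capacity Bounds

Now let $\Delta=1$, fix $r$, and put $\gamma=\rho\sigma^2$. The parameter $\gamma$ measures the jitter error against the additive noise. Define
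$$C_{\rm sj}(\sigma,\gamma)=\begin{cases}\log\dfrac{e^2}{\pi\sigma},& r=1,\\[2mm] \log\Big(\sqrt{\dfrac{e}{2\pi}}\;\dfrac{\log\gamma}{\pi\sigma}\Big),& r<1.\end{cases}\tag{6}$$
The next two theorems are proved in Appendix C.

**Theorem 3.** $\displaystyle\limsup_{\gamma\to\infty}\,\limsup_{\sigma\to0}\,\big[C(\gamma/\sigma^2)-C_{\rm sj}(\sigma,\gamma)\big]\le0.$

**Theorem 4.** $\displaystyle\liminf_{\gamma\to\infty}\,\liminf_{\sigma\to0}\,\big[C(\gamma/\sigma^2)-C_{\rm sj}(\sigma,\gamma)\big]\ge0.$

With a locked clock, the transmitter knows approximately where the samples will fall. It spreads the slopes at those instants over many orders of magnitude, which produces the factor $\log\gamma$. With a free-running clock, the transmitter can only control the time average of $\log|x'|$. This average is the logarithm of a Mahler measure, and the constant in (6) comes from the volume of its unit ball.

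## IV. Numerical Results

The table evaluates (1) and (6) for $\sigma=10^{-3}$, in bits per sample. The vanishing terms are dropped, so the entries are approximations and not bounds.

| $\gamma$ | Estimate (1) | White jitter, $r=0$ | Free-running clock, $r=1$ |
|---|---|---|---|
| 20 dB | 9.11 | 9.91 | 11.20 |
| 40 dB | 9.11 | 10.91 | 11.20 |
| 60 dB | 9.11 | 11.50 | 11.20 |

The differences between the columns do not depend on $\sigma$. In particular, the free-running formula exceeds (1) by 2.09 bits, although the timing error of that clock has unbounded variance.

## V. Discussion and Conclusions

We have found the capacity of the sampling-jitter channel, up to vanishing terms, in two regimes. For fixed jitter, capacity grows without bound but very slowly. For small jitter, it exceeds the customary estimate by an explicit amount.

The two results concern different orders of limits, and the transition between them remains open. We also give no numerical bounds on the vanishing terms. Finally, the model has a single real converter. Complex baseband receivers, in which two converters share a clock, are not covered.

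## Appendix A: Mathematical Preliminaries

**Lemma 1.** *Let $\mu_n$ be the sum of the densities of $t_1,\dots,t_n$.*

*(a) We have $\mu_n\lesssim1$, and the mean number of $k\le n$ with $t_k\notin[0,T]$ is $O(\sqrt n)$. If $r=1$, then $\int|\mu_n-\Delta^{-1}1_{[0,T]}|=o(n)$.*

*(b) The number of instants in an interval of length $L\ge1$ has second moment $\lesssim L^2$. The constant is uniform over $\sigma\le1$.*

*(c) We have $\Pr\{d(s)<a\}\lesssim a$ for all $s$, and $\mathbb E\,d(s)\lesssim1$ for $s\ge0$.*

*(d) For each $\varepsilon>0$ there is $s_0\ge0$ such that $\mathbb E[-\log d(s_0+i\Delta)]\ge\kappa-\varepsilon$ for all integers $i\ge0$.*

*(e) Partition $\mathbb R$ into consecutive cells of length $L\ge2$, and let $\iota_k$ index the cell containing $t_k$. For large $n$, the mean number of $k\le n$ with $\iota_k\ne\iota_{k-1}$ is $\lesssim n/\sqrt L$. The differences $\iota_k-\iota_{k-1}$ can be encoded one by one with total mean length $\lesssim n(\log L)/\sqrt L$.*

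*Proof.* (a) The instant $t_k$ is Gaussian with mean $k\Delta$. Its variance lies in $[\sigma^2,\sigma^2/(1-r^2)]$ if $r<1$ and equals $k\sigma^2$ if $r=1$. Comparing the sum of the densities with an integral gives $\mu_\infty\lesssim1$. For $r=1$ it also gives $\mu_\infty(s)\to1/\Delta$ as $s\to\infty$. The $O(\sqrt n)$ bound follows from Chebyshev's inequality. The last claim follows from these facts, $\mu_n\le\mu_\infty$, and $\int\mu_n=n$.

(b) Let $r<1$. If $k\Delta$ is at distance $a$ from the interval, then $t_k$ can lie in it only when $|\tau_k|\ge a$. Minkowski's inequality gives the claim. For $r=1$, the mean number of visits from any starting point is at most $1+\sum_k\Pr\{|t_k|\le L\}\lesssim L$. The Markov property then bounds the second moment.

(c) The first bound follows from (a). For $r<1$, the second follows by considering the nearest nominal instant. For $r=1$, $d(s)$ is at most the length of the first step that passes $s$. By (a), the mean of this length is $\lesssim\mathbb E|t_1|+\mathbb E t_1^2$.

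(d) By (c), the variables $\log d(s)$, $s\ge0$, are uniformly integrable. For $r<1$, $\tau_k$ differs from its stationary version by a geometrically decaying term. Hence $\mathbb E\log d(s)$ is asymptotic to a $\Delta$-periodic function. For $r=1$, the overshoot of the walk over the level $s-R$ converges in total variation as $s\to\infty$, by the renewal theorem [21]. The walk from that passage onward determines $\min\{d(s),R\}$. So $d(s)$ converges in law, and $\mathbb E\log d(s)$ converges.

(e) A change of cell requires that $|t_k-t_{k-1}|>\sqrt L$ or that $t_k$ be within $\sqrt L$ of a cell boundary. Apply (a) and $\mathbb E(t_k-t_{k-1})^2\lesssim1$. For the code, give the difference $0$ probability $1-1/L$, and give a difference $i\neq0$ probability $3/(\pi^2Li^2)$. Then use $\log|i|\le|t_k-t_{k-1}|/L$. ∎

**Lemma 2.** *For $x\in\mathcal B$ let $M(t)^2=\int x(s)^2(1+(t-s)^2)^{-1}ds$. For real $t$, complex $\zeta$, and $j=0,1,2$,*
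$$|x^{(j)}(t+\zeta)|\lesssim(1+|\zeta|)\,e^{4|\operatorname{Im}\zeta|}M(t).$$

*Proof.* Write $x=x*\phi$, where $\hat\phi$ is smooth, equals one on $[-\pi,\pi]$, and vanishes outside $[-4,4]$. Apply the Cauchy–Schwarz inequality. ∎

**Lemma 3** (Akhiezer's factorization and the representations of Cartwright-class functions [19], [20]). *Let $F$ be entire of exponential type at most $2\pi$, and let it be bounded and at least $1$ on $\mathbb R$. Then $F=|f_0|^2$ on $\mathbb R$, where*
$$f_0(z)=f_0(0)\lim_{R\to\infty}\prod_{|\zeta|<R}(1-z/\zeta)$$
*and $\zeta$ runs over the zeros of $F$ in the lower half-plane. For some $\omega\in[0,\pi]$, the function $\log|f_0(z)|-\omega\operatorname{Im}z$ is, in the upper half-plane, the Poisson integral of its boundary values.*

**Lemma 4** (duality [12]). *Let $W$ be a random word of a prefix code, with length $|W|$ in nats. Let $\mathsf q_w$ be a probability density for each word $w$. Then $h(y)\le\mathbb E[\,|W|-\log\mathsf q_W(y)]$.*

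*Proof.* The function $\sum_we^{-|w|}\mathsf q_w$ has integral at most one and dominates each of its terms. ∎

## Appendix B: Proof of the High-SNR Bounds

Put $A=\frac12\log\rho$ and $\Lambda=\log A$, so that
$$C_{\rm hs}(\rho)=\log\frac{A}{\pi\Lambda}+\kappa+o(1).$$
In this appendix and in the proofs of its lemmas, $\rho$ is large. The notation $o(1)$ refers to $n\to\infty$ followed by $\rho\to\infty$, uniformly over admissible inputs, and $o(T)$ means $T\cdot o(1)$.

### A. Proof of Theorem 1 (Upper Bound)

We show that the information is essentially bounded by the total descent of $\log|u|$ between samples, and then bound that descent. Set
$$m=\lceil(\log\Lambda)^4\rceil,\qquad\delta=m^{-4},\qquad\eta=m^{-8}.$$

We first regularize $\log|u|$. The entire function $k_0(z)=(z-\sin z)/z^3$ satisfies, for real $t$,
$$k_0(t)\asymp(1+t^2)^{-1},\qquad |k_0'(t)|+|k_0''(t)|\lesssim k_0(t),\qquad|k_0(t+\zeta)|\lesssim e^{2|\zeta|}k_0(t).$$
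For a small absolute constant $\varepsilon_0$, define
$$b(z)=1+\frac1\rho\int x(s)^2k_0(\varepsilon_0(z-s))\,ds,\qquad c(z)=(2+\cos z)\,b(z),$$
$$f=u+ic,\qquad \ell(t)=\log|f(t)|.$$
We choose $\varepsilon_0\le1$ so that $|(\log b)''|\le\frac12$ on $\mathbb R$.

The function $f$ has exponential type at most $\pi$. On $\mathbb R$ it is bounded and $\operatorname{Im}f\ge b\ge1$. Since $M\lesssim\sqrt\rho\,b$, Lemma 2 gives, for real $s$ and $t$,
$$|f(t+\zeta)|\lesssim e^{A+6|\zeta|}|f(t)|,\qquad|\ell(t)-\ell(s)|\le A+K\log(2+|t-s|),\tag{7}$$
$$0\le\ell\lesssim\log(2+\|x\|).\tag{8}$$

Apply Lemma 3 to $F=u^2+c^2$. The zeros $\zeta$ of $f_0$ are the zeros of $f$, reflected into the lower half-plane where necessary. For $\operatorname{Im}z\ge0$ put
$$G(z)=\frac{if_0'(z)}{f_0(z)}=\sum_\zeta\frac{i}{z-\zeta},\qquad\text{so that}\quad\operatorname{Re}G(z)=\sum_\zeta\frac{\operatorname{Im}(z-\zeta)}{|z-\zeta|^2}.\tag{9}$$
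The first sum is ordered as in Lemma 3. The function $\operatorname{Im}G$ is the horizontal derivative of $\log|f_0|$.

Divide $\mathbb R$ into cells $[jm,(j+1)m)$, and let $I$ be the union of those that meet $[0,T]$. A cell in $I$ is *good* if it contains a point $t$ with
$$\operatorname{Re}G(t+im)\le\eta\quad\text{and}\quad|G(t+im)|\le m^2.\tag{10}$$
The other cells in $I$ are *bad*. Let $\beta=\beta(x)$ be the fraction of bad cells.

The *knots* $p_1<\dots<p_J$ are the endpoints of the good cells together with the instants $t_k$, $k\le n$, that lie in bad cells. The descent is
$$V=\sum_{j=2}^JV_j,\qquad V_j=\max_{[p_{j-1},p_j]}\ell-\ell(p_j).$$
The following four lemmas are proved in Appendix D.

**Lemma 5.** *On the closure of a good cell, $|\ell'|\le m^2+1$, $|\ell''|\le\eta$, $|u|\ge1/\delta$, and $0\le\ell-\log|u|\le\delta$. No zero $\zeta$ lies within distance $m$ of the cell.*

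**Lemma 6.** $\displaystyle h(y\mid x)\ge nh_\sigma+\sum_k\mathbb E\,\ell(t_k)-KT\,\mathbb E[\beta]\log\Lambda-o(T).$

**Lemma 7.** $\displaystyle h(y)\le nh_\sigma+\sum_k\mathbb E\,\ell(t_k)+(1+K\Lambda^{-2})\,\mathbb EV+KT\,\mathbb E[\beta]\log\Lambda+o(T).$

**Lemma 8.** *For every constant $K_0$, uniformly in $x\in\mathcal B$,*
$$\mathbb E[V\mid x]+K_0T\beta\log\Lambda\le T\Big(\log\frac A{\pi\Lambda}+\kappa+o(1)\Big).$$

Lemma 8 gives $\mathbb EV\lesssim\Lambda T$, so $\Lambda^{-2}\mathbb EV=o(T)$. Subtracting Lemma 6 from Lemma 7 therefore yields
$$I(x;y)\le\mathbb EV+KT\,\mathbb E[\beta]\log\Lambda+o(T).$$
A second application of Lemma 8 proves Theorem 1. ∎

### B. Proof of Theorem 2 (Lower Bound)

Let $N=A/\Lambda+O(1)$ be even, and let $P\in[N,N+\Delta)$ be a multiple of $\Delta$. Let $Q$ be the Taylor polynomial of degree $N-2$ of the even function $\operatorname{sinc}^{-N}$. We use the Hermite interpolation pulse $\varphi=Q\cdot\operatorname{sinc}^N$.

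By the product formula for the sine, $\operatorname{sinc}^{-N}$ has nonnegative Taylor coefficients. Its value at $1/2$ is $(\pi/2)^N$. Hence the Taylor remainder is at most $(\pi v)^N$ for $|v|\le\frac12$, while $Q(v)\le(\pi v)^N/(4v^2)$ for $|v|\ge\frac12$. Therefore
$$0\le1-\varphi(v)\le\sin^N(\pi v)\quad(|v|\le\tfrac12),\qquad0\le\varphi(v)\le\frac{\sin^N(\pi v)}{4v^2}\quad(|v|\ge\tfrac12).\tag{11}$$

Fix $\varepsilon>0$ and take $s_0$ from Lemma 1(d). Put $s_j=s_0+jP$ for $1\le j\le J=\lfloor(T-T^{3/4})/P\rfloor$. Transmit
$$x(t)=\alpha\sum_{j=1}^Ja_j\,\varphi\Big(\frac{t-s_j}P\Big),$$
where the $a_j$ are independent and uniform on $[-1,1]$. Since $N\le P$, we have $x\in\mathcal B$. By (11), both power constraints hold for some $\alpha\asymp\sqrt\rho$, and
$$|x(t)/\alpha-a_j|\lesssim\min\{1,\pi|t-s_j|/P\}^N\quad\text{for all }t,j.\tag{12}$$

Let $k_j\le n$ index the instant nearest to $s_j$, and let $d_j=|t_{k_j}-s_j|$. Put
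$$B_j=\big\lfloor\min\{A,\;N\log^+(P/(\pi d_j))\}\big\rfloor.$$
Let the side information $S$ consist of:

- the integers $\lfloor(t_k-s_0)/P+\frac12\rfloor$ for $k\le n$;
- the set $\{k_j:d_j<P/2\}$;
- the integers $B_j$.

By Lemma 1(e), $H(S)\lesssim n(\log P)/\sqrt P+J\log A=o(T)$.

If $B_j>0$, then $S$ determines $k_j$, and (12) gives $|y_{k_j}/\alpha-a_j|\lesssim e^{-B_j}(1+|z_{k_j}|)$. If $B_j=0$, we use $|a_j|\le1$. Thus $h(a_j\mid y,S)\le K-\mathbb EB_j$, and
$$I(x;y)\ge I(a_1,\dots,a_J;\,y,S)-H(S)\ge\sum_j\mathbb EB_j-o(T).$$

As $n\to\infty$, $\Pr\{d_j\ne d(s_j)\}\to0$ uniformly in $j$. Also $A/N-\log P\to\infty$. By Lemma 1(c), the truncation at $A$ therefore changes $\mathbb EB_j$ by $o(N)$. Hence
$$\mathbb EB_j\ge N\big(\log(P/\pi)+\kappa-\varepsilon-o(1)\big).$$
Since $N/P=1-O(1/N)$ and $\varepsilon$ is arbitrary, Theorem 2 follows. ∎

## Appendix C: Proof of the Small-Jitter Bounds

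Divide (2) by $\sqrt\rho$. The channel becomes $y_k=x(t_k)+\nu z_k$, with $\nu=\sigma/\sqrt\gamma$ and $\mathbb E\|x\|^2\le n$.

In this appendix and in the proofs of its lemmas, constants do not depend on $\sigma$ or $\gamma$. The notation $o(1)$ refers to $n\to\infty$ followed by $\sigma\to0$, with all other parameters fixed. We write $o_\gamma(1)$ for terms that vanish as $\gamma\to\infty$. Lemma 1(b) gives
$$\sum_{k=0}^n\mathbb E\,M(t_k+a)^2\lesssim n\quad\text{for every real }a.\tag{13}$$
Define
$$\psi_\gamma(a)=\tfrac12\log(a^2+1/\gamma),\qquad\Psi_\gamma=\frac1n\sum_{k=1}^n\mathbb E\,\psi_\gamma(u(t_k)).$$
The function $\psi_\gamma$ is $\sqrt\gamma$-Lipschitz. The following three lemmas are proved in Appendix D.

**Lemma 9.** *Uniformly over admissible inputs,*
$$\Psi_\gamma-o(1)\le h(y\mid x)/n-h_\sigma\le\Psi_{\gamma/2}+o(1).$$
*Up to $o(1)$, $\Psi_\gamma$ equals $n^{-1}\sum_{k=1}^n\mathbb E\psi_\gamma(u(k))$ if $r<1$, and $n^{-1}\int_0^n\mathbb E\psi_\gamma(u(t))\,dt$ if $r=1$.*

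Let $\mathcal T_N$ be the $N$-dimensional real space of functions $q(\theta)=\sum_kc_ke^{ik\theta}$ with $c_{-k}=\bar c_k$, where $k$ runs from $-\frac{N-1}2$ to $\frac{N-1}2$ in unit steps. Give it the norm $(\sum|c_k|^2)^{1/2}$. The Mahler measure is $\mathsf M(q)=\exp\big(\frac1{2\pi}\int_0^{2\pi}\log|q|\big)$. Let $\mathsf V_N$ be the volume of $\{q\in\mathcal T_N:\mathsf M(q)\le1\}$.

**Lemma 10.** *For odd $N\ge3$,*
$$\mathsf V_N=\frac{N^N}{N!}\cdot\frac{\pi^{N/2}}{\Gamma(N/2+1)}.\tag{14}$$
*If $q$ is uniform on $\{\mathsf M\le1\}$, then $\mathbb E\,q(\theta)^2\le N^K$ and $\mathbb E|q(\theta)|^{-1/2}\le N^K$ for all $\theta$.*

**Lemma 11.** *Let $v\in\mathbb R^m$ have mean zero, finite entropy, and $\mathbb E\|v\|^2\le m$. For $n$ divisible by $m$, concatenate independent copies of $v$ into $v_1,\dots,v_n$. Put $v(t)=\sum_jv_j\operatorname{sinc}(t-j)$ and $x(t)=\int_{t-1}^tv(s)\,ds$. This input is admissible, $u(t)=v(t)-v(t-1)$, and*
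$$h(y)/n\ge h(v)/m-\log(\pi/e)-o(1).$$

Put $\Theta=1+\frac12\log(2\pi e)$ if $r=1$, and $\Theta=\log\log\gamma$ if $r<1$. Then
$$C_{\rm sj}=\Theta-\log(\pi/e)-h_\sigma.\tag{15}$$
By (14) and Stirling's formula,
$$\log(N^{N/2}\mathsf V_N)=N\big(1+\tfrac12\log(2\pi e)\big)+O(\log N).\tag{16}$$

### A. Proof of Theorem 3 (Upper Bound)

Fix $\varepsilon\in(0,\frac14)$ and an integer $m$ that is large in terms of $\varepsilon$ and $\gamma$. Choose $k$ uniformly from $\{0,\dots,n-m\}$. Put $\bar y=(y_{k+1},\dots,y_{k+m})$ and $\xi(t)=x(t_k+t)$. Splitting $y$ into blocks of length $m$ and averaging over the $m$ offsets gives
$$h(y)/n\le h(\bar y)/m+o(1).\tag{17}$$
By Lemma 2 and (13), $\mathbb E\xi(t)^2+\mathbb E\xi'(t)^2\lesssim1$ for all $t$, and $\mathbb E(\bar y_j-\xi(j))^2=o(1)$.

Let $\mathcal T$ be the space of real trigonometric polynomials of period $m$ with frequencies $|\omega|\le\pi(1+\varepsilon)$, normed by $L^2[0,m]$. Its dimension $N=(1+\varepsilon)m+O(1)$ is odd.

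Take a smooth $\chi$ with values in $[0,1]$, supported in $(0,1)$ and equal to one on $[\varepsilon,1-\varepsilon]$. Since $\xi$ is bandlimited, the Fourier coefficient of $\chi(t/m)\xi(t)$ at a frequency $|\omega|>\pi(1+\varepsilon)$ is $O_\varepsilon((m|\omega|)^{-10})M(t_k)$. Let $\tilde\xi$ be the projection of this product onto $\mathcal T$. Then $\tilde\xi-\xi$ and $\tilde\xi'-\xi'$ have mean squared norm $\lesssim\varepsilon m$, both in $L^2[0,m]$ and in $\ell^2\{1,\dots,m\}$.

The sampling map $\mathsf S:\mathcal T\to\mathbb R^m$ is onto, and its nonzero singular values are $1$ or $\sqrt2$. The value $\sqrt2$ occurs $N-m$ times. Let $\mathsf S^+$ be its pseudoinverse, and let $g$ be an independent standard Gaussian vector in $\ker\mathsf S$. Put
$$p=\tilde\xi+\mathsf S^+(\bar y-\mathsf S\tilde\xi)+g,\qquad q=p'+\frac{\sqrt\varepsilon}m\int_0^mp .$$
Since $\mathsf Sp=\bar y$, we have $h(p)\ge h(\bar y)-\frac{N-m}2\log2+h(g)\ge h(\bar y)$.

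The map $p\mapsto q$ has determinant
$$\sqrt\varepsilon\prod_{j=1}^{(N-1)/2}(2\pi j/m)^2=\exp\big(m\log(\pi/e)+O(\varepsilon m)\big).$$
Hence
$$h(\bar y)\le h(q)-m\log(\pi/e)+K\varepsilon m.\tag{18}$$

The difference $q-\xi'$ has mean squared norm $\lesssim\varepsilon m+o(1)$ in both norms above. Let $\bar\psi$ be the average of $\mathbb E\psi_\gamma(q(t))$ over $[0,m]$ if $r=1$, and over $\{1,\dots,m\}$ if $r<1$. The Lipschitz property and the second part of Lemma 9, applied to translates of $x$, give
$$\bar\psi\le\Psi_\gamma+K\sqrt{\gamma\varepsilon}+o(1).\tag{19}$$

*Free-running clock.* We bound $h(q)$ with the reference density on $\mathcal T$ proportional to $\max\{\mathsf M(q),\gamma^{-1/2}\}^{-N-1}$. The set $\{\mathsf M\le a\}$ has volume $a^Nm^{N/2}\mathsf V_N$ in $\mathcal T$, so the normalizing constant is $(N+1)\sqrt\gamma\,m^{N/2}\mathsf V_N$. The logarithm of the maximum is at most the time average of $\psi_\gamma(q)$. Since $\bar\psi\le K$, (16) gives
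$$h(q)/m\le\bar\psi+\Theta+K\varepsilon.$$

*Locked clock.* The component of $q$ in $\ker\mathsf S$ has dimension $O(\varepsilon m)$ and mean squared norm $O(m)$. Thus
$$h(q)\le\sum_{j=1}^mh(q(j))+K\varepsilon m\log(1/\varepsilon).$$
For each $q(j)$ we use the reference density proportional to $\exp(-\psi_\gamma(a)-a^2/\log\gamma)$. Its normalizing constant is $(1+o_\gamma(1))\log\gamma$. Hence
$$h(q)/m\le\bar\psi+\Theta+K\varepsilon\log(1/\varepsilon)+o_\gamma(1).$$

In both cases, combine the bound on $h(q)$ with (17)–(19) and subtract the lower bound of Lemma 9. The terms $\Psi_\gamma$ cancel. Letting $\sigma\to0$ and then $\varepsilon\to0$ proves Theorem 3, in view of (15). ∎

### B. Proof of Theorem 4 (Lower Bound)

We may discard fewer than $m$ outputs, so we assume that $m$ divides $n$. By Lemmas 9 and 11 and (15), it suffices to find block laws with
$$h(v)/m-\Psi_{\gamma/2}\ge\Theta-o_\gamma(1)-o(1).\tag{20}$$

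*Locked clock.* Take $m=\lceil\log\gamma\rceil$, and let $v_1$ be uniform on $[-1/m,1/m]$. Let the differences $v_j-v_{j-1}$, $2\le j\le m$, be independent of $v_1$ and of each other, with density proportional to $e^{-\psi_{\gamma/2}}$ on the same interval. Then $|v_j|\le1$. For each difference $u(j)$,
$$h(u(j))-\mathbb E\psi_{\gamma/2}(u(j))=\log\big(2\operatorname{arsinh}(\sqrt{\gamma/2}/m)\big)=\log\log\gamma+o_\gamma(1).$$
The first coordinate of a block contributes at least $-\log m-K$. This proves (20).

*Free-running clock.* Let $u$ now be generated by a two-sided infinite concatenation of blocks. For a fixed block law, $\Psi_{\gamma/2}$ tends to the average of $\mathbb E\psi_{\gamma/2}(u(t))$ over one block. As $\gamma\to\infty$, this decreases to the average of $\mathbb E\log|u(t)|$. It is therefore enough to find block laws for which
$$\frac1m\Big(h(v)-\int_{\rm block}\mathbb E\log|u(t)|\,dt\Big)\tag{21}$$
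has lower limit at least $\Theta$. The quantity (21) is invariant under scaling of $v$, so the power constraint can be imposed afterwards.

Take a large odd $N$, and put $g=\lceil N^{3/4}\rceil$, $L=N+g$, and $m=L+2g$. Let $q$ be uniform on $\{\mathsf M\le1\}\subset\mathcal T_N$, with time rescaled so that its period is $L$. Its frequencies are at most $\pi-N^{-1/4}$ in modulus. Let $Q$ be the sum of a linear function and a trigonometric polynomial with those frequencies, such that $Q(0)=0$ and $Q(t)-Q(t-1)=q(t)$.

Fix a real Schwartz function $\phi$ with integral one and spectrum in $[-1,1]$. Let $\chi$ be the convolution of $1_{[-g/2,\,L+g/2]}$ with $N^{-1/4}\phi(N^{-1/4}t)$. Then $\chi Q\in\mathcal B$. By Lemma 10, up to mean-square errors smaller than any power of $N$, the function $\chi Q$ equals $Q$ on $[-1,L]$ and vanishes outside $[-g+2,L+g-2]$.

Index the block by $-g<j\le L+g$. Put $v_j^0=Q(j)$ for $0\le j\le L$, and $v_j^0=\chi(j)Q(j)$ otherwise. Obtain $v$ by adding to $v^0$ the partial sums of independent centered Gaussians of standard deviation $N^{-\lambda}$. Here $\lambda$ is a large constant.

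To bound $h(v)$, pass to the first coordinate and the successive differences, a map of determinant one. The added noise becomes white, and coordinates $1,\dots,L$ equal $q(1),\dots,q(L)$ plus noise. The projection onto the $N$-dimensional space of sampled polynomials has entropy at least $\log(L^{N/2}\mathsf V_N)$. Given $q$ and this projection, each of the other $3g$ dimensions has entropy at least $-\lambda\log N$. By (16),
$$h(v)\ge m\Theta-O(g\log N).$$

On $[0,L]$ write $u=q+\epsilon$. The blocks are independent and have mean zero, and sinc interpolation is an isometry. Hence $\int_0^L\mathbb E\epsilon^2\lesssim N^{2-2\lambda}$. Moreover,
$$\mathbb E\log\Big(1+\frac{|\epsilon|}{|q|}\Big)\le4\,\mathbb E\Big|\frac\epsilon q\Big|^{1/4}\le4\big(\mathbb E|\epsilon|^{1/2}\big)^{1/2}\big(\mathbb E|q|^{-1/2}\big)^{1/2}.$$
By Lemma 10, the integral of this over $[0,L]$ is $O(1)$ when $\lambda$ is large. Also $\int_0^L\log|q|=L\log\mathsf M(q)\le0$.

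On the remaining $2g$ time units, $\mathbb Eu^2$ is polynomially bounded in $N$. These units contribute at most $O(g\log N)$ to the integral in (21). Thus (21) is at least $\Theta-O(N^{-1/4}\log N)$, which proves Theorem 4. ∎

## Appendix D: Proofs of the Lemmas

In the proofs of Lemmas 6 and 7 we use
$$\log(2+a)\le3\log\Lambda+a/\Lambda^2\qquad(a\ge0).\tag{22}$$
We also use two consequences of Lemma 1(a). Given $x$, the mean number of instants in bad cells is $\lesssim\beta T$. The mean number outside $I$ is $O(\sqrt n)$.

### A. Proof of Lemma 5

Let $t_*$ satisfy (10). By (9), $\sum_\zeta|t_*+im-\zeta|^{-2}\le\eta/m$. Every zero is therefore at distance at least $4m$ from $t_*+im$. The disc of radius $2m$ about this point contains the cell, and on this disc
$$|G'(z)|\le\sum_\zeta|z-\zeta|^{-2}\le\eta.$$
This gives the claims about the zeros and about $\ell'=\operatorname{Im}G$. By Hadamard's factorization of $f$, it also gives $|(\log f)''|\le\eta$ on the cell.

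Let $\theta=\arg f\in(0,\pi)$. Then $|\ell''|\le\eta$, $|\theta''|\le\eta$, and $\log c=\ell+\log\sin\theta$. Hence
$$(\log c)''=\ell''+\theta''\cot\theta-\theta'^2/\sin^2\theta\le\eta(1+|\cot\theta|).$$

At odd multiples of $\pi$, the second derivative of $\log(2+\cos t)$ is $1$, so $(\log c)''\ge\frac12$. At all such points of the cell, $\theta$ is thus within $O(\eta)$ of $0$ or of $\pi$. The second differences of $\theta$ with step $2\pi$ are $O(\eta)$, so it is near the same value at all of them. Since $|\theta''|\le\eta$, it is within $O(\eta m^2)$ of that value throughout the cell. Therefore $|u|/c=|\cot\theta|\gtrsim m^6$, and the remaining claims follow. ∎

### B. Proof of Lemma 6

By the Markov property, $h(y\mid x)\ge\sum_kh(y_k\mid x,t_{k-1})$. Fix $x$, and choose $a\in\{1,3\}$ with $\big||u(0)|-a\big|\ge1$. Jensen's formula for $u\pm a$ shows that $|u|=a$ has $\lesssim T+\log(2+\|x\|)$ solutions in $I$.

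Cut the bad cells at these solutions and leave all other cells whole. Let $\Pi_k$ be the resulting piece that contains $t_k$, and condition on $(t_{k-1},\Pi_k)$. If $|u|\ge1$ on the piece, then $x$ is injective there, and
$$h(y_k)\ge h(x(t_k))=h(t_k)+\mathbb E\log|u(t_k)|.$$
On every piece, $h(y_k)\ge h(z_k)\ge h(t_k)-\log m$.

On a piece of a bad cell, either $|u|\ge1$ throughout or $|u|\le3$ throughout. With Lemma 5 we obtain
$$h(y_k\mid t_{k-1})\ge h_\sigma-H(\Pi_k\mid t_{k-1})+\mathbb E[\ell(t_k)-\epsilon(t_k)].$$
Here $\epsilon=\delta$ on good cells, $\epsilon=\log(4mc)$ on bad cells, and $\epsilon=\log m+\sup\ell$ outside $I$.

We have $\int_Ic\lesssim T+\|x\|^2/\rho$. Averaging over $x$ and using (8), (22), and Lemma 1(a) gives
$$\sum_k\mathbb E\,\epsilon(t_k)\le KT\,\mathbb E[\beta]\log\Lambda+o(T).$$

To describe $\Pi_k$, first give its cell. By Lemma 1(e), this costs $o(T)$ in total. If the cell is bad and has $i$ cuts, the piece costs a further $\log(1+i)$. Each cell holds $O(m)$ instants on average. By (22), the total mean of this further cost is at most $KT\,\mathbb E[\beta]\log\Lambda+KmT/\Lambda^2+o(T)$. ∎

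### C. Proof of Lemma 7

We apply Lemma 4. For each knot put $\lambda_j=\delta\lfloor\ell(p_j)/\delta\rfloor$. With $\lambda_0=\xi_0=0$, define recursively
$$i_j=\Big\lfloor\frac{x(p_j)-\xi_{j-1}}{\delta e^{\lambda_j}}\Big\rfloor,\qquad\xi_j=\xi_{j-1}+i_j\delta e^{\lambda_j}.$$
Then $|\xi_j-x(p_j)|\le\delta e^{\lambda_j}$. Since $|u|\le e^\ell$,
$$|i_j|\lesssim(1+p_j-p_{j-1})\,e^{V_j}/\delta\qquad(j\ge2).\tag{23}$$

*The word.* Let $W$ list:

1. the cell of each instant;
2. whether each cell of $I$ is good, and the sign of $u$ on each good cell;
3. the order of the instants within each bad cell;
4. the integers $(\lambda_j-\lambda_{j-1})/\delta$ and $i_j$.

The first three items identify the knots and their order. Items 1 and 2 have mean length $o(T)$, by Lemma 1(e). By (22) and Lemma 1(b), item 3 has mean length at most $KT\,\mathbb E[\beta]\log\Lambda+KmT/\Lambda^2$.

For item 4, encode an integer $i$ with $\log(1+|i|)+2\log(1+\log(1+|i|))+K$ nats. By (22) and (23), a knot with $j\ge2$ costs at most
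$$V_j+K\log\Lambda+K\Lambda^{-2}\big(V_j+p_j-p_{j-1}+|\ell(p_j)-\ell(p_{j-1})|\big).$$
The first knot costs $O(\log(2+\|x\|)+\log m)$. We have $\sum_j|\ell(p_j)-\ell(p_{j-1})|\le2V+\sup\ell$ and $\mathbb EJ\lesssim T/m+T\,\mathbb E\beta$. Consequently,
$$\mathbb E|W|\le(1+K\Lambda^{-2})\,\mathbb EV+KT\,\mathbb E[\beta]\log\Lambda+o(T).\tag{24}$$

*Approximation on a good cell.* Let $\hat\ell$ interpolate linearly the values $\lambda_j$ at the two endpoints, and extend it by constants to $\mathbb R$. Let $\hat x'=\pm e^{\hat\ell}$, with the sign of $u$. Fix $\hat x$ by setting $\hat x(p_j)=\xi_j$ at an endpoint where $\hat\ell$ is smallest. Then $\hat x$ is a diffeomorphism of $\mathbb R$ determined by $W$.

By Lemma 5, $\hat\ell$ is $2m^2$-Lipschitz and $|\hat x'|\ge1/(2\delta)$ everywhere. On the cell, $\hat\ell$ is within $O(\delta)$ of both $\ell$ and $\log|u|$. Integrating from the chosen endpoint gives $|x(t)-\hat x(t)|\lesssim\delta m\,e^{\hat\ell(t)}$ on the cell. Since $\delta m\cdot m^2\to0$, it follows that $|\hat x^{-1}(x(t))-t|\lesssim\delta m$.

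For an instant $t_k$ in the cell, $\hat t_k=\hat x^{-1}(y_k)$ therefore satisfies
$$|\hat t_k-t_k|\lesssim\delta(m+|z_k|),\qquad|\hat\ell(\hat t_k)-\ell(t_k)|\lesssim(1+|z_k|)/m.\tag{25}$$

*The density.* Let $\mathsf q_W(y)=\prod_k\mathsf q_k(y_k\mid y_{k-1})$, with the factors defined below. We compare $-\log\mathsf q_k$ with
$$L_k=\ell(t_k)+\tfrac12\log(2\pi\sigma^2)+\tfrac12w_k^2,$$
whose mean is $h_\sigma+\mathbb E\ell(t_k)$.

- Suppose that $k\ge2$ and that $t_{k-1}$ and $t_k$ lie in the same good cell. Under $\mathsf q_k$, let $\hat t_k$ be Gaussian with mean $k\Delta+r(\hat t_{k-1}-(k-1)\Delta)$ and variance $\sigma^2$. The Jacobian factor is $e^{-\hat\ell(\hat t_k)}$. By (25), $-\log\mathsf q_k-L_k$ is bounded by a variable of mean $O(1/m)$.
- For any other instant in a good cell, let $\hat t_k$ be standard Cauchy about the left endpoint of the cell. The excess over $L_k$ is $O(\log m+|z_k|)$. By Lemma 1(e), there are $O(n/\sqrt m)$ such instants on average.
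- If $t_k$ is the knot $p_j$ in a bad cell, let $y_k$ be Cauchy with center $\xi_j$ and scale $e^{\lambda_j}\ge1$. The excess is $O(1+|z_k|)$.
- If $t_k\notin I$, let $y_k$ be standard Cauchy. The excess is $O(\log(2+\|x\|)+|z_k|)$.

Which case occurs is independent of the additive noise. The total mean excess is thus at most $KT\,\mathbb E\beta+o(T)$. Together with (24), this proves the lemma. ∎

### D. Proof of Lemma 8

*Step 1: the range of $G$.* By (7) and Jensen's formula, a disc of radius $a$ centered on $\mathbb R$ contains $\lesssim A+a$ zeros. Let $R=\Lambda^7$. Jensen's formula with outer radius $A/\Lambda$ shows that such a disc of radius $R$ contains at most
$$N_0=\frac{A+6A/\Lambda+K}{\Lambda-8\log\Lambda}=(1+o(1))\frac A\Lambda$$
zeros. The same bounds hold for discs centered in the upper half-plane, because all zeros lie in the lower one. Differentiating the Poisson integral in Lemma 3 and using (7) gives
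$$|G(t+ia)-\omega|\lesssim(A+\log a)/a\qquad(a\ge2).\tag{26}$$

Let $\operatorname{Im}z\ge m$, and put $G_1=\sum_{|z-\zeta|\le R}i/(z-\zeta)$. By (9) and the zero counts,
$$|G(z)-G(z+iR)-G_1|\le\frac{N_0}R+\sum_{|z-\zeta|>R}\frac R{|z-\zeta|^2}\lesssim\frac AR.$$
With (26), this gives $|G(z)-G_1|\lesssim A/R$. The Cauchy–Schwarz inequality gives $|G_1|^2\le(N_0/m)\operatorname{Re}G_1$.

Put $D=(1+1/\Lambda)N_0/m$, $v=G(z)/D$, and $v_1=G_1/D$. Then $|v-v_1|\lesssim m\Lambda^{-6}$, and $\operatorname{Re}(1/v_1)\ge1+1/\Lambda$ unless $v_1=0$. If $|v|\ge\Lambda^{-2}$, then $|1/v-1/v_1|\lesssim m\Lambda^{-2}$, so $\operatorname{Re}(1/v)>1$. Thus $v$ lies in the union of
$$\mathcal D_1=\{|v-\tfrac12|<\tfrac12\}\quad\text{and}\quad\mathcal D_2=\{\operatorname{Re}v>0,\ |v|<\Lambda^{-2}\}.$$

*Step 2: a harmonic majorant.* The function
$$\Phi(v)=\frac{v(1-v)}{1-2v}\log\frac{1-v}v$$
is analytic on $\mathcal D_1\cup\mathcal D_2$ and continuous on its closure. At a boundary point $v=1/(1+is)$ of $\mathcal D_1$,
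$$\operatorname{Re}\Phi(v)=\frac\pi2\,\frac{|s|}{1+s^2}=\frac\pi2|\operatorname{Im}v|.$$
Since $|\operatorname{Im}v|$ is subharmonic, $\operatorname{Re}\Phi\ge\frac\pi2|\operatorname{Im}v|$ on $\mathcal D_1$.

On $\mathcal D_2$ we have $\Phi(v)=v\log(1/v)+O(|v|^2\log(1/|v|))$ and $\operatorname{Im}v\cdot\arg v\ge\frac\pi2|\operatorname{Im}v|-\operatorname{Re}v$. So on $\mathcal D_2$,
$$\operatorname{Re}\Phi(v)\ge\frac\pi2(1-\Lambda^{-3/2})|\operatorname{Im}v|+\frac12\operatorname{Re}v\,\log\frac1{|v|}.$$
Since $\log(D/m^2)=(1-o(1))\Lambda$, the two bounds give, for $\operatorname{Im}z\ge m$,
$$\frac D\pi\operatorname{Re}\Phi\Big(\frac GD\Big)\ge\frac{1-\Lambda^{-3/2}}2\,|\operatorname{Im}G|+\frac{\eta\Lambda}{10}\,1_{\{\operatorname{Re}G>\eta,\ |G|\le m^2\}}.\tag{27}$$

*Step 3: averaging.* The functions $G$, $\sqrt G$, and $\Phi(G/D)$ are analytic on $\operatorname{Im}z\ge m$ and bounded there, uniformly in $x$. Their Poisson averages over the line $\operatorname{Im}z=m$ are their values higher up. By (26), these tend uniformly to $\omega$, $\sqrt\omega$, and $\Phi(\omega/D)$. Smoothing a bounded function with a fixed Poisson kernel changes its average over a long interval by a vanishing amount. So the averages over long intervals of the line have the same limits.

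Since $|G|^{1/2}\le\sqrt2\operatorname{Re}\sqrt G$, the fraction of $t\in I$ with $|G(t+im)|>m^2$ is at most $3/m$ for large $T$. Every point of a bad cell violates (10). The indicator in (27) therefore has average at least $\beta-3/m$.

Since $\omega\le\pi$, we have $(D/\pi)\Phi(\omega/D)\le\log(D/\pi)+o(1)$. Also $\log D\le\Lambda$, $\eta\Lambda/\log\Lambda\to\infty$, and $(\log\Lambda)/m\to0$. Averaging (27) thus gives
$$\frac1{2T}\int_I|\operatorname{Im}G(t+im)|\,dt+K_0\beta\log\Lambda\le\log\frac D\pi+o(1).\tag{28}$$

*Step 4: return to the real axis.* By Lemma 3,
$$\ell(t)=\log|f_0(t+im)|-\sum_\zeta g_\zeta(t),\qquad g_\zeta(t)=\log\frac{|t+im-\zeta|}{|t-\zeta|}.$$
Let $p_j^*$ maximize $\ell$ on $[p_{j-1},p_j]$, so that $V=\sum_j(\ell(p_j^*)-\ell(p_j))$.

The term $\log|f_0(t+im)|$ contributes to $V$ at most the integral over $I$ of the negative part of its derivative $\operatorname{Im}G(t+im)$. This derivative has average $o(1)$ by Step 3. The contribution is therefore at most $\frac12\int_I|\operatorname{Im}G(t+im)|\,dt+o(T)$.

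A zero $\zeta$ contributes $\sum_j(g_\zeta(p_j)-g_\zeta(p_j^*))$. We have $|g_\zeta'(t)|\le m|t-\zeta|^{-2}$. By the zero counts, the zeros farther than $\sqrt T$ from $I$ contribute $O(m\sqrt T)$ in total for large $T$.

Each remaining zero contributes $\pi-o(1)$ to the integral of $\operatorname{Re}G(t+im)$ over the $T^{3/4}$-neighborhood of $I$. By Step 3, there are at most $(1+o(1))T$ of them. In these two statements, $o(1)$ already vanishes as $T\to\infty$ for fixed $\rho$.

The function $g_\zeta$ is positive, increases up to $\operatorname{Re}\zeta$, and decreases afterwards. The terms with $p_j^*\ge\operatorname{Re}\zeta$ are nonpositive. For the other terms, $g_\zeta(p_j^*)\ge g_\zeta(p_{j-1})$, so they telescope. The contribution of $\zeta$ is thus at most $\max_jg_\zeta(p_j)$.

Now $g_\zeta(t)\le\log(1+m/|t-\zeta|)$. Each knot is a sampling instant or, by Lemma 5, lies at distance at least $m$ from $\zeta$. With $d=d(\operatorname{Re}\zeta)$,
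$$\max_jg_\zeta(p_j)\le\log(2+m/d)\le\log m-\log d+2d/m.$$
If $\operatorname{Re}\zeta\ge\sqrt T$, the mean of this bound is at most $\log m+\kappa+o(1)$, by (3) and Lemma 1(c). The $O(\sqrt T)$ other zeros contribute $o(T)$ in mean, again by Lemma 1(c).

Adding the contributions and using (28), we obtain
$$\mathbb E[V\mid x]+K_0T\beta\log\Lambda\le T\big(\log(mD/\pi)+\kappa+o(1)\big).$$
Since $mD=(1+o(1))A/\Lambda$, the lemma follows. ∎

### E. Proof of Lemma 9

We use predictions $\bar t_k$ with the following property. Up to an error of at most $\sigma^2$, the difference $t_k-\bar t_k$ is a centered Gaussian of variance $o(1)$, independent of $\bar t_k$. On the event that this Gaussian has modulus at most one, $M(\bar t_k)\lesssim M(t_k)$. So (13) gives $\sum_k\mathbb EM(\bar t_k)^2\lesssim n$. By Lemma 2, replacing $t_k$ with $\bar t_k$ changes $\Psi_\gamma$ by $o(1)$.

For $r<1$, the choice $\bar t_k=k$ proves the second assertion. For $r=1$, that assertion follows from Lemma 1(a), the bound $|\psi_\gamma(a)|\le1+|\log\gamma|+|a|$, and the Cauchy–Schwarz inequality.

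*Lower bound.* Take $\bar t_k=t_k-\sigma w_k$ and condition on $(x,t_{k-1})$. With $a=u(\bar t_k)$,
$$(y_k-x(\bar t_k))/\sigma=aw_k+z_k/\sqrt\gamma+R_k,$$
where $R_k$ has root mean square $\lesssim\sigma M(\bar t_k)$.

Multiplying by $a/(a^2+1/\gamma)$ gives an estimate of $w_k$ whose root-mean-square error is at most $(1+\gamma a^2)^{-1/2}(1+K\sqrt\gamma\,\sigma M(\bar t_k))$. Hence
$$h(y_k)=h(\nu z_k)+I(w_k;y_k)\ge h_\sigma+\psi_\gamma(a)-K\sqrt\gamma\,\sigma M(\bar t_k).$$
Average, and use $h(y\mid x)\ge\sum_kh(y_k\mid x,t_{k-1})$.

*Upper bound.* Split the indices into blocks of length $L=\lceil\sigma^{-1/2}\rceil$. For the block following index $j$, reveal a quantization $\hat\tau_j$ of $\tau_j$ with step $\sigma^2$. Given the previously revealed value, this costs $O(\log(1/\sigma))$ nats per block, which is $o(1)$ per sample.

Put $\bar t_k=k+r^{k-j}\hat\tau_j$ and $\tau_k'=\tau_k-r^{k-j}\tau_j$. Then
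$$y_k-x(\bar t_k)=u(\bar t_k)\tau_k'+\nu z_k+R_k,\qquad\sum_k\mathbb ER_k^2\lesssim n\sigma^3=o(n\nu^2).$$

Without the remainders, the block is conditionally Gaussian with covariance $U\Sigma U+\nu^2\mathrm I$. Here $U=\operatorname{diag}(u(\bar t_k))$, $\det\Sigma=\sigma^{2L}$, and the diagonal entries of $\Sigma^{-1}$ are at most $2/\sigma^2$. Use this Gaussian as a reference density. Its covariance is at least $\nu^2\mathrm I$, so the remainders add $o(1)$ per sample to the entropy bound. Finally, Hadamard's inequality gives
$$\det(U\Sigma U+\nu^2\mathrm I)=\det\Sigma\,\det(U^2+\nu^2\Sigma^{-1})\le\sigma^{2L}\prod_k\big(u(\bar t_k)^2+2/\gamma\big).\qquad∎$$

### F. Proof of Lemma 10

*The volume.* Put $L=N-1$, which is even. We use the following formula from [17] and [18, Secs. 4.3 and 6].

Let $\phi>0$ be continuous on $\mathbb C$ and invariant under conjugation, with $\phi(z)\sim|z|$ at infinity. Put $w=\phi^{-N}$. In coefficient space, the real polynomials $a\prod_{j=1}^L(t-\alpha_j)$ with $|a|\prod_j\phi(\alpha_j)\le1$ have volume $\frac2N\operatorname{Pf}[\langle t^j,t^k\rangle]_{0\le j,k<L}$, where
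$$\begin{aligned}\langle P,Q\rangle={}&\iint_{\mathbb R^2}w(s)w(t)P(s)Q(t)\operatorname{sgn}(t-s)\,ds\,dt\\&-2i\int_{\operatorname{Im}z>0}w(z)^2\big(P(\bar z)Q(z)-P(z)Q(\bar z)\big)\,d^2z.\end{aligned}$$

With $t=\tan(\theta/2)$, associate with $q\in\mathcal T_N$ the real polynomial
$$(1+t^2)^{L/2}q(\theta)=\sum_kc_k(1+it)^{L/2+k}(1-it)^{L/2-k}.$$
This map is the $L$th symmetric power of a $2\times2$ matrix whose determinant has modulus $2$. It therefore multiplies volumes by $2^{L(L+1)/2}$. Poisson's formula gives $\mathsf M(q)=2^{-L}|a|\prod_j\phi(\alpha_j)$, with $\phi(z)=|z+i|$ for $\operatorname{Im}z\ge0$.

We evaluate the Pfaffian in the basis
$$e_k(t)=(1+it)^{(L-1)/2+k}(1-it)^{(L-1)/2-k},\qquad k=\pm\tfrac12,\dots,\pm\tfrac{L-1}2.$$
The change of basis has determinant of modulus $2^{L(L-1)/2}$.

On the real line, $w\,e_k\,dt=\frac12e^{ik\theta}d\theta$. In the second integral, substitute $(1+iz)/(1-iz)$, which ranges over the unit disc. Both integrals vanish for $\langle e_k,e_l\rangle$ unless $l=-k$, and
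$$\langle e_k,e_{-k}\rangle=\frac\pi i\Big(\frac1k+\frac1{N-2k}-\frac1{N+2k}\Big)=\frac{\pi N^2}{ik(N^2-4k^2)}.$$

The powers of two combine to $2^{LN-L(L+1)/2-L(L-1)/2}=2^L$. Hence
$$\mathsf V_N=\frac2N\,2^L\prod_{k>0}\frac{\pi N^2}{k(N^2-4k^2)}.$$
Since $\prod_{k>0}(N^2-4k^2)=2^LL!$ and $\prod_{k>0}k=\Gamma(N/2)/\sqrt\pi$, this is (14).

*The moments.* Write $\tilde q(z)=\sum_kc_kz^{k+(N-1)/2}$. Almost surely its roots are simple. They lie on the unit circle or come in pairs $\alpha,1/\bar\alpha$.

A root $e^{i\vartheta}$ gives a factorization $q=2\sin(\frac{\theta-\vartheta}2)\,q_1$ with $q_1\in\mathcal T_{N-1}$. A root with $|\alpha|<1$ gives $q=|e^{i\theta}-\alpha|^2q_2$ with $q_2\in\mathcal T_{N-2}$. In both cases the Mahler measure is unchanged. The Jacobian of polynomial multiplication is the resultant, so for any nonnegative function $F$ of $q$ and one of its roots,
$$\int\sum_{|\alpha|=1}F\,dq=\iint F\,|q_1(\vartheta)|\,d\vartheta\,dq_1,\tag{29}$$
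$$\int\sum_{|\alpha|<1}F\,dq=\iint F\cdot2(1-|\alpha|^2)|\tilde q_2(\alpha)|^2\,d^2\alpha\,dq_2.\tag{30}$$

First take $F=1_{\{\mathsf M\le1\}}$. Equation (29) gives $N\mathsf V_N\ge\pi\mathsf V_{N-1}$, because the mean of $|q_1|$ is at least $\mathsf M(q_1)$. Equation (30) gives $N\mathsf V_N\gtrsim N^{-2}\mathsf V_{N-2}\,\mathbb E\|q_2\|^2$. By (14), $\mathsf V_N/\mathsf V_{N-2}\asymp1/N$. By rotation invariance, this proves the second-moment bound for all odd dimensions.

Next take $F=1_{\{\mathsf M\le1\}}/|\tilde q'(\alpha)|$. The denominator equals $|q_1(\vartheta)|$ in (29) and $(1-|\alpha|^2)|\tilde q_2(\alpha)|$ in (30). The bounds just obtained show that $\mathbb E\sum_{|\alpha|\le1}|\tilde q'(\alpha)|^{-1}\le N^K$. The roots outside the disc obey the same bound, since $|\tilde q'(1/\bar\alpha)|\ge|\tilde q'(\alpha)|$ for $|\alpha|<1$.

Partial fractions give
$$|q(\theta)|^{-1/2}\le\sum_\alpha|\tilde q'(\alpha)|^{-1/2}\,|e^{i\theta}-\alpha|^{-1/2}.$$
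The average of the last factor over $\theta$ is bounded uniformly in $\alpha$. Averaging and using rotation invariance proves the negative-moment bound. ∎

### G. Proof of Lemma 11

Admissibility follows from $\|x\|^2\le\sum_jv_j^2$. Let $s=\operatorname{sinc}*1_{[0,1]}$, and write $\mathbf v=(v_1,\dots,v_n)$. Given the instants $t=(t_1,\dots,t_n)$, we have $y=\mathsf S\mathbf v+\nu z$, where $\mathsf S_{kj}=s(t_k-j)$.

The covariance of $\mathbf v$ is at most $m\mathrm I$. Linear estimation of $\mathbf v$ from $(y,t)$ therefore has error covariance at most $(\mathrm I/m+\mathsf S^{\mathsf T}\mathsf S/\nu^2)^{-1}$. It follows that
$$h(y)\ge h(\mathbf v)+h(\nu z)-h(\mathbf v\mid y,t)\ge\frac nmh(v)+\frac12\mathbb E\log\det\big(\mathsf S\mathsf S^{\mathsf T}+\nu^2\mathrm I/m\big).\tag{31}$$

Let $a$ be the autocorrelation of $s$. Its Fourier transform is $\operatorname{sinc}^2(\omega/2\pi)$ on $[-\pi,\pi]$ and zero elsewhere. Put $\Gamma=[a(t_k-t_l)]$ and $\Gamma_0=[a(k-l)]$. The eigenvalues of $\Gamma_0$ lie in $[4/\pi^2,1]$, and Szegő's theorem gives
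$$\log\det\Gamma_0=-2n\log(\pi/e)+o(n).$$

By the sampling theorem, $\Gamma_{kl}=\sum_{j\in\mathbb Z}s(t_k-j)s(t_l-j)$. So $\Gamma-\mathsf S\mathsf S^{\mathsf T}$ is positive semidefinite. Since $|s(t)|\lesssim(1+|t|)^{-1}$, its mean trace divided by $n$ tends to zero as $n\to\infty$.

We also have $|a(t)|+|a'(t)|\lesssim(1+|t|)^{-1}$ and $\operatorname{Var}(\tau_k-\tau_l)\le2\sigma^2|k-l|$. Thus, for $k\ne l$,
$$\mathbb E(\Gamma-\Gamma_0)_{kl}^2\lesssim\frac{\min\{1,\sigma^2|k-l|\}}{(k-l)^2}.$$
The mean squared Frobenius norm of $\Gamma-\Gamma_0$ is therefore $\lesssim n\sigma^2\log(1/\sigma)$.

Let $\lambda_j$ and $\lambda_j^0$ be the ordered eigenvalues of $\mathsf S\mathsf S^{\mathsf T}$ and $\Gamma_0$. Lidskii's inequality gives $\mathbb E\sum_j|\lambda_j-\lambda_j^0|\lesssim n\sigma\sqrt{\log(1/\sigma)}$ for large $n$. Since $\lambda_j^0\in[4/\pi^2,1]$,
$$\log(\lambda_j+\nu^2/m)\ge\log\lambda_j^0-K|\lambda_j-\lambda_j^0|\log(2+m/\nu^2).$$
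The mean error is $o(1)$ per eigenvalue. Substituting in (31) completes the proof. ∎
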